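\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newcommand\ep{\varepsilon}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\CI{{\mathcal I}}
\newcommand\CL{{\mathcal L}}
\newcommand\CD{{\mathcal D}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Repulsion at exponential scales]{Real roots of random polynomials: repulsion at exponential scales and Lehmer's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be a Kac polynomial with iid real coefficients, about which we assume only that they are not constant. Our main result bounds the probability of a real near double root at all scales from polynomial to nearly exponential. For bounded integer coefficients, the probability of a nonzero real root $x$ with $|P_n'(x)|\le\ep$ is at most
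$$p_{\pm1}+C\ep^c+C\exp\big(-cn(\log\log n/\log n)^3\big),$$
where $p_{\pm1}$ is the probability of a double root at $1$ or $-1$. Do, Nguyen and Vu obtained a polynomial error term for certain uniform and continuous laws.

Under Lehmer's conjecture the last term becomes $Ce^{-cn}$. We also show that real double roots outside $\{0,\pm1\}$ are exponentially unlikely for every non-constant law if and only if Lehmer's conjecture holds for real algebraic numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real random variable which is not almost surely constant, let $\xi_0,\xi_1,\dots$ be independent copies of it, and for $n\ge3$ consider the Kac polynomial
$$P_n(x):=\sum_{i=0}^n\xi_ix^i .$$
No moment condition is imposed. We write $X=O(Y)$ or $X\ll Y$ if $|X|\le CY$. The positive constants $c,C$ may depend on the law of $\xi$ and may change from line to line.

\subsection{Real roots and near double roots}
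By the work of Kac \cite{Kac}, Erd\H os and Offord \cite{EO}, and Ibragimov and Maslova \cite{IM}, the expected number of real roots of $P_n$ is $(\frac2\pi+o(1))\log n$ when $\xi$ is centered with finite variance. Finer results rest on the stability of the roots under perturbation. For this one has to exclude \emph{near double roots}, that is, points at which $P_n$ and $P_n'$ are both very small.

H.~Nguyen, O.~Nguyen and Vu \cite{NNV} did so on a part of the real line, and reduced the error in the expectation to $O(1)$ under a $(2+\epsilon)$-moment condition. Do, Nguyen and Vu \cite{DNV} then treated the whole line for two families of laws. Type I laws are uniform on $\{\pm1,\dots,\pm N\}$. Type II laws are centered, with a density in $L^p$ for some $p>1$ and a finite $(2+\epsilon)$-moment. Write $p_{\pm1}$ for the probability that $P_n$ and $P_n'$ have a common zero in $\{1,-1\}$.

\begin{theorem}[\cite{DNV}]\label{thm:DNV}
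If $\xi$ has type I or II, then for every $A>0$ there is $B>0$ such that, for large $n$,
$$\P\big(\exists x\in\R:\ P_n(x)=0,\ |P_n'(x)|\le n^{-B}\big)\le p_{\pm1}+n^{-A}.$$
\end{theorem}

They deduced that the expected number of real roots is $\frac2\pi\log n+C_\xi+o(1)$, a result since extended to general laws with a $(2+\epsilon)$-moment by Lam and O.~Nguyen \cite{LN}.

For complex roots, Peled, Sen and Zeitouni \cite{PSZ} and Feldheim and Sen \cite{FS} showed that the points $0,\pm1$ account for the double root probability up to $o(n^{-2})$, for bounded integer laws whose atoms are not too large. Michelen and Yakir \cite{MY} found the limit law of the smallest gap between roots for centered subgaussian coefficients. The error probabilities in all these results decay at polynomial rates at best.

\subsection{Repulsion beyond polynomial scales}
We will see that the true size of the error is a question in number theory. The Mahler measure of $g=a\prod(X-z_i)$ is $M(g)=|a|\prod\max(1,|z_i|)$. For an algebraic number $\alpha$, $M(\alpha)$ is the measure of its minimal polynomial over $\Z$. Set
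\begin{align*}
\mu_n&:=\min\{\log M(g):\ g\in\Z[X],\ \deg g\le n,\ M(g)>1\},\\
\mu_n^\R&:=\min\{\log M(\alpha):\ \alpha\in\R\setminus\{0,\pm1\}\text{ algebraic of degree at most }n\}.
\end{align*}
Both sequences are non-increasing. The theorems of Kronecker and Dobrowolski \cite{Dob} give
\begin{equation}\label{eq:dob}
\log2\ge\mu_n^\R\ge\mu_n\gg\Big(\frac{\log\log n}{\log n}\Big)^3 .
\end{equation}
Lehmer's conjecture says that $\inf_n\mu_n>0$. By the \emph{real Lehmer conjecture} we mean that $\mu^\R_\infty:=\inf_n\mu_n^\R>0$. This is also open, and it contains the conjecture that Salem numbers do not accumulate at $1$.

The case of random signs illustrates our results. Theorem \ref{thm:DNV} says that a real double root occurs with probability $p_{\pm1}+n^{-\omega(1)}$. We obtain
$$\P(P_n\text{ has a real double root})=p_{\pm1}+O\Big(\exp\Big(-cn\Big(\frac{\log\log n}{\log n}\Big)^3\Big)\Big).$$

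For the general statement we use a weight which vanishes only at $0$ and $\pm1$:
$$W_\ell(x):=\Big(\frac{|x|}2\Big)^{\ell}\,(1-|x|)^{\sqrt{\ell/\log(n/\ell)}},\qquad |x|\le1 .$$

\begin{theorem}[Main result: repulsion for every law]\label{thm:main}
For every non-constant $\xi$ there are $c,C>0$ such that the following holds. If $\log n\le\ell\le cn\mu_n$, then with probability at least $1-e^{-\ell}$,
$$|P_n(x)|+|P_n'(x)|\ge W_\ell(x)^C\qquad\text{for all }x\in[-1,1].$$
\end{theorem}

The range $|x|\ge1$ is covered by applying the theorem to $x^nP_n(1/x)$, which has the same law as $P_n$. Since $\sqrt{\ell/\log(n/\ell)}\,\log n\ll\ell$ for $\log n\le\ell\le n/e$, we have, for fixed $A>0$,
\begin{equation}\label{eq:bulk}
W_\ell(x)\ge e^{-O_A(\ell)}\qquad\text{if }1/A\le|x|\le1-n^{-A}.
\end{equation}
The exponent of $|x|/2$ in Theorem \ref{thm:main} has the best possible order. So does the exponent of $1-|x|$ when $\ell\le n^{1-\gamma}$ with $\gamma>0$ fixed; see Appendix \ref{app}.

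For integer coefficients the result can be put in the form of Theorem \ref{thm:DNV}, with a bound that is uniform in $\ep$ and $n$.

\begin{theorem}[Repulsion for integer coefficients]\label{thm:int}
Let $\xi$ be bounded, integer-valued and non-constant. For all $\ep>0$ and $n\ge3$,
$$\P\big(\exists x\in\R\setminus\{0\}:\ P_n(x)=0,\ |P_n'(x)|\le\ep\big)\le p_{\pm1}+C\ep^c+Ce^{-cn\mu_n}.$$
\end{theorem}

This contains the type I case of Theorem \ref{thm:DNV}; for type II see Remark \ref{rem:II}.

For exact double roots we can determine the exponential rate up to a constant factor in the worst case. Let $\CD_n$ be the event that $P_n(x)=P_n'(x)=0$ for some $x\in\R\setminus\{0,\pm1\}$. Call $\xi$ \emph{lazy} if it takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.

\begin{theorem}[Double roots and Lehmer's problem]\label{thm:double}
For every non-constant $\xi$,
$$\P(\CD_n)\le Ce^{-cn\mu_n^\R}.$$
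For lazy $\xi$ we have $\liminf_n\frac1n\log\P(\CD_n)\ge-2\mu_\infty^\R$. Hence $\P(\CD_n)$ decays exponentially for every non-constant $\xi$ if and only if the real Lehmer conjecture is true.
\end{theorem}

\begin{remark}
One would like Theorem \ref{thm:main} in the whole range $\log n\le\ell\le cn$. We do not prove this unconditionally. It follows from Lehmer's conjecture, and by Theorem \ref{thm:double} it implies the real Lehmer conjecture. The lower bound is proved for the lazy law and not for random signs, and we have not tried to optimize the constants.
\end{remark}

In Section \ref{sec:two} we reduce Theorem \ref{thm:main} to two estimates, which are proved in Sections \ref{sec:tan} and \ref{sec:ball}. Theorems \ref{thm:int} and \ref{thm:double} are derived in Section \ref{sec:app}.

\section{The two main estimates}\label{sec:two}

For a real random variable $Y$ let $Q(Y,\delta):=\sup_{a\in\R}\P(|Y-a|\le\delta)$. The proof in \cite{DNV} takes a union bound over a net. It needs upper bounds on the coefficients, and an estimate $\P(|P_n(x)|\le\delta)\ll\delta^{\beta}$ with $\beta>1/2$. Our first estimate removes both requirements. We say that a rational function has degree at most $d$ if its numerator and denominator do.

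\begin{theorem}[Near tangency of independent curves]\label{thm:tan}
Let $F,G$ be independent random real rational functions of degree at most $d$, where $d\ge1$, with no poles in an interval $I$ of length at most $1$. Let $q>0$ and suppose that $Q(F(x),1)\le q$ and $Q(G(x),1)\le q$ for all $x\in I$. Then, with an absolute implied constant,
$$\P\Big(\exists x\in I:\ |F(x)-G(x)|\le\tfrac18,\ |F'(x)-G'(x)|\le\tfrac18\Big)\ll d\,q^{1/5}.$$
\end{theorem}

The second estimate concerns a single point.

\begin{theorem}[Small ball bounds]\label{thm:ball}
For every non-constant $\xi$ there are $c,C>0$ such that for all $0<x<1$:
\begin{enumerate}
\item[(i)] $Q(P_n(x),0)\le Ce^{-cn\mu_n^\R}$;
\item[(ii)] $Q\big(P_n(x),W_h(x)^C\big)\le Ce^{-h/2}$ whenever $\log n\le h\le cn\mu_n$.
\end{enumerate}
\end{theorem}

The use of Mahler measure to prove anti-concentration of random polynomials goes back to Konyagin \cite{Kon} and to Breuillard and Varj\'u \cite{BV1,BV2}. Part (i) is a finite-degree counterpart of the entropy bound in \cite{BV2}. Most of our work goes into part (ii).

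\begin{proof}[Proof of Theorem \ref{thm:main}]
By taking $c$ small we may assume that $n$ and $n/\ell$ are large. Split $P_n=P^{\rm ev}+P^{\rm odd}$ into its even and odd parts, which are independent. Let $n'=\lfloor(n-1)/2\rfloor$. Each of $P^{\rm ev}(x)$ and $P^{\rm odd}(x)/x$ is a copy of $P_{n'}(x^2)$, possibly plus an independent term.

Apply Theorem \ref{thm:ball}(ii) in degree $n'$ with $h=30\ell$, and note that $\ell\ge\log(n/\ell)$. We get positive integers $a\ll\ell$ and $b\ll\sqrt{\ell/\log(n/\ell)}$ such that, with
$$w(x):=x\,(x^2/2)^a(1-x^2)^b,$$
the functions $F=P^{\rm ev}/w$ and $G=-P^{\rm odd}/w$ satisfy the hypotheses of Theorem \ref{thm:tan} on $(0,1)$ and on $(-1,0)$, with $d\ll n$ and $q\ll e^{-15\ell}$. So outside an event of probability $O(ne^{-3\ell})\le e^{-\ell}$,
$$\max\big(|P_n/w|,|(P_n/w)'|\big)>\tfrac18\qquad\text{for }0<|x|<1.$$
Let $K(x)=(2a+2b+1)/(|x|(1-x^2))$. Then $K\ge\max(1,|w'/w|)$, so the left side is at most $K(|P_n|+|P_n'|)/|w|$. Therefore $|P_n|+|P_n'|\ge|w|/(8K)\ge W_\ell^C$ for a large constant $C$. At $0$ and $\pm1$ there is nothing to prove.
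\end{proof}

\section{The geometric strategy and the proof of Theorem \ref{thm:tan}}\label{sec:tan}

We will turn a near tangency into a \emph{lens}, meaning two crossings of a pair of graphs in opposite directions. To bound the probability of a lens we lift the graphs to $\R^3$, using the slope as third coordinate, and cut space by a polynomial. The lifting is due to Ellenberg, Solymosi and Zahl \cite{ESZ}. Its use for lenses, together with the level function below, comes from Sharir and Zahl \cite{SZ} and Aronov and Sharir \cite{AS}. We adapt their argument to random curves of large degree.

We need polynomial partitioning \cite[Theorem 4.1]{GK} in the following form. \emph{For every Borel measure $\nu$ on $\R^3$ of mass at most $1$ and every integer $D\ge1$, there is a nonzero polynomial $\Pi$ of degree at most $D$ such that each component of $\{\Pi\ne0\}$ has measure $O(D^{-3})$.} In \cite{GK} this is proved for uniform measures on finite sets. For general $\nu$, approximate weakly by such measures $\nu_k$, and let $\Pi$ be a subsequential limit of the normalized polynomials $\Pi_k$. A connected open set $U$ with compact closure in $\{\Pi\neq0\}$ eventually lies in one component of $\{\Pi_k\ne0\}$, so $\nu(U)\le\liminf\nu_k(U)\ll D^{-3}$. Such sets exhaust each component.

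\begin{lemma}[Lenses are rare]\label{lem:lens}
In the setting of Theorem \ref{thm:tan}, let $f,g$ be further random rational functions of degree $O(d)$ with no poles in $I$. Suppose that $(F,f)$ is independent of $(G,g)$, and that $(f(x),f'(x))$ and $(g(x),g'(x))$ have densities for every $x\in I$. Let $\CL$ be the event that there are $a<b$ in $I$ with $|F-G|\le1$ on $[a,b]$ and
$$f(a)=g(a),\quad f'(a)<g'(a),\qquad f(b)=g(b),\quad f'(b)>g'(b).$$
Then $\P(\CL)\ll dq^{1/5}$.
\end{lemma}

\begin{proof}
We may assume $q\le1$. On $\CL$ there are finitely many such pairs $(a,b)$, and we take the lexicographically first. Put $\gamma_f(x)=(x,f(x),f'(x))$ and $\nu(U)=\P(\CL,\ \gamma_f(a)\in U)$. Let $\Pi(x,y,z)$ be a partitioning polynomial for $\nu$ of degree at most $D$. It is deterministic, and we may take it square-free.

If $\Pi$ involves $z$, let $R(x,y)$ be the product of its leading coefficient in $z$ and the resultant of $\Pi$ and $\partial_z\Pi$ with respect to $z$. Otherwise let $R=\Pi$. Then $R$ is nonzero and has degree $O(D^2)$. Over $\{R\ne0\}$ the polynomial $\Pi(x,y,\cdot)$ has constant degree and simple roots. Its real roots are therefore locally constant in number and vary continuously.

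Let $X_f$ be the set of zeros in $I$ of $\Pi(\gamma_f(x))R(x,f(x))$. By the density assumption this rational function is almost surely nonzero, so $|X_f|\ll dD^2$. Since $G$ is independent of $(F,X_f)$,
$$\P\big(\exists x\in X_f:\ |F(x)-G(x)|\le1\big)\ll dD^2q .$$
The same holds for $X_g$. At a cost of $O(dD^2q)$ in probability, we may thus assume that $[a,b]$ avoids $X_f\cup X_g$.

Define the level of $f$ at $x$ as the number of real roots of $\Pi(x,f(x),\cdot)$ below $f'(x)$, and similarly for $g$. Both levels are constant on $[a,b]$. The level of $f$ is at most that of $g$ at $a$, and at least that of $g$ at $b$. So the levels are equal, and $\Pi$ has no zero on the vertical segment from $\gamma_f(a)$ to $\gamma_g(a)$. Hence the component of $\{\Pi\ne0\}$ containing $\gamma_f(a)$ is visited by both $\gamma_f$ and $\gamma_g$.

For a component $\Omega$, let $\alpha_\Omega$ and $\beta_\Omega$ be the probabilities that $\gamma_f$ and $\gamma_g$ visit it. Each curve almost surely meets $\{\Pi=0\}$ only $O(dD)$ times, so $\sum_\Omega(\alpha_\Omega+\beta_\Omega)\ll dD$. By independence,
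$$\P(\CL)\ll dD^2q+\sum_\Omega\min(D^{-3},\alpha_\Omega\beta_\Omega)\le dD^2q+D^{-3/2}\sum_\Omega\sqrt{\alpha_\Omega\beta_\Omega}\ll dD^2q+dD^{-1/2}.$$
Now take $D=\lceil q^{-2/5}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tan}]
We may assume that $q\le1$ and, by exhaustion, that $I$ is compact. Put $\phi=F-G$. With probability at least $1-2q$ we have $|\phi|>1$ at both ends of $I$. Suppose this holds and $|\phi(x)|,|\phi'(x)|\le1/8$. Then there are $y<x<z$ with $|\phi(y)|=|\phi(z)|=1$ and $|\phi|\le1$ on $[y,z]$. Let $\sigma=\phi(z)\in\{\pm1\}$.

If $\phi(y)=\sigma$, then $\sigma\phi-\frac12$ equals $\frac12$ at $y$ and $z$, and is at most $-\frac38$ at $x$. If $\phi(y)=-\sigma$, then, because $|I|\le1$, the mean value theorem gives points of $(y,x)$ and $(x,z)$ at which $\sigma\phi'\ge\frac78$, while $\sigma\phi'(x)\le\frac18$. In both cases, for one of the four pairs
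$$(f_0,g_0)=(\sigma F,\ \sigma G+\tfrac12),\quad(\sigma F',\ \sigma G'+\tfrac12),\qquad\sigma=\pm1,$$
the function $f_0-g_0$ is successively $\ge\frac38$, $\le-\frac38$ and $\ge\frac38$ at three points of $[y,z]$.

Fix one of the four pairs and a point $x_0\in I$. Set $f=f_0+\eta_1+\eta_2(\cdot-x_0)$ and $g=g_0+\eta_3+\eta_4(\cdot-x_0)$, where the $\eta_i$ are uniform on $[-\frac1{16},\frac1{16}]$ and independent of each other and of $F,G$. The sign pattern $+,-,+$ survives, and almost surely all zeros of $f-g$ are simple. So $\CL$ occurs, and four applications of Lemma \ref{lem:lens} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}: small ball bounds for $P_n$}\label{sec:ball}

We first replace $\xi$ by a discrete Gaussian variable. A small ball probability then becomes the Gaussian mass of a lattice of integer polynomials. This mass can be large only if there is a sublattice of small determinant and small corank. We show that the optimal such sublattice consists of the multiples of one polynomial, whose Mahler measure must then be small.

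\subsection{Changing the law}
Let $\|\theta\|$ be the distance from $\theta$ to $\Z$. For a finite real sequence $v=(v_i)$ put
$$\CI(v;\kappa,\delta):=\frac\delta2\int_{-1/\delta}^{1/\delta}\exp\Big(-\kappa\sum_i\|\theta v_i\|^2\Big)\,d\theta .$$
Deleting terms of $v$ can only increase $\CI$. The next lemma is a standard Fourier comparison in the style of Hal\'asz \cite{Hal}.

\begin{lemma}\label{lem:fourier}
\begin{enumerate}
\item[(a)] There are $a_0>0$ and $0<\kappa_0\le4$, depending only on $\xi$, such that for all $v$ and $\delta>0$,
$$Q\Big(\sum_i\xi_iv_i,\ a_0\delta\Big)\ll\sup_{0<\delta'\le\delta}\CI(v;\kappa_0,\delta').$$
\item[(b)] If $\zeta_i$ are iid symmetric variables with $\E e^{2\pi\mathrm i\theta\zeta_i}\ge e^{-\kappa\|\theta\|^2}$ for all $\theta$, then
$$\CI(v;\kappa,\delta)\le3\,\P\Big(\Big|\sum_i\zeta_iv_i\Big|\le\delta\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
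(a) Choose $a_0$ with $p_0:=\P(|\xi_0-\xi_1|\ge a_0)>0$. Let $Y$ be $\xi_0-\xi_1$ conditioned on this event, and let $\kappa_0=4p_0$. From $|z|\le e^{-(1-|z|^2)/2}$ and $1-\cos2\pi t\ge8\|t\|^2$ we get $|\E e^{2\pi\mathrm i\theta\xi}|\le\exp(-\kappa_0\E\|\theta Y\|^2)$. Esseen's inequality \cite[Chapter III]{Pet} states that $Q(Z,r)\ll r\int_{|\theta|\le1/r}|\E e^{2\pi\mathrm i\theta Z}|\,d\theta$. Combining these with Jensen's inequality and a change of variable gives the bound $O(\E\,\CI(v;\kappa_0,a_0\delta/|Y|))$.

(b) The Fourier transform of $(1-2|t|/\delta)_+$ is nonnegative, and is at least $2\delta/\pi^2$ on $[-1/\delta,1/\delta]$. Evaluate the expectation of this function at $t=\sum\zeta_iv_i$ by Fourier inversion.
\end{proof}

\subsection{Gaussian mass of lattices}
Let $\rho_s(y)=e^{-\pi|y|^2/s^2}$, and let $\rho_s(S)=\sum_{y\in S}\rho_s(y)$. The determinant of a lattice is its covolume in its span, and $\det\{0\}=1$. A lattice is \emph{stable} if it has determinant $1$ and no sublattice has smaller determinant. For a primitive sublattice $L\subset\Lambda$, the quotient $\Lambda/L$ is the projection of $\Lambda$ onto $L^\perp$. We use four known facts. The first three can be found in \cite{Ban,Gra} and \cite[Section 2]{RS}.

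\begin{enumerate}
\item[(L1)] $\rho_s(y)\rho_s(\Lambda)\le\rho_s(\Lambda+y)\le\rho_s(\Lambda)$. In particular $\rho_s(\Lambda)\le\rho_s(L)\rho_s(\Lambda/L)$ for primitive $L$.
\item[(L2)] $\det(L+N)\det(L\cap N)\le\det L\,\det N$ for sublattices $L,N$ of $\Lambda$.
\item[(L3)] Every lattice has a chain of primitive sublattices $\{0\}=\Lambda_0\subset\dots\subset\Lambda_t=\Lambda$ with $\Lambda_i/\Lambda_{i-1}=a_i\Gamma_i$, where the $\Gamma_i$ are stable and $0<a_1<\dots<a_t$.
\item[(L4)] A stable lattice of rank $k$ has covering radius $O(\sqrt k)$, with an absolute constant.
\end{enumerate}

Fact (L4) is deep. Regev and Stephens-Davidowitz \cite[Section 6]{RS} bound the covering radius by $O(\sqrt k)$ times the largest isotropic constant of a symmetric convex body in $\R^k$. Klartag and Lehec \cite{KL} proved that isotropic constants are bounded.

The \emph{discrete Gaussian with parameter $s$} has law $\P(\zeta=k)=\rho_s(k)/\rho_s(\Z)$ on $\Z$. Poisson summation and (L1) give
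\begin{equation}\label{eq:dg}
\rho_s(\Z)\ge s,\qquad \E e^{2\pi\mathrm i\theta\zeta}=\frac{\rho_{1/s}(\Z+\theta)}{\rho_{1/s}(\Z)}\ge e^{-\pi s^2\|\theta\|^2}.
\end{equation}

For $\lambda>0$ and a sublattice $L\subset\Lambda$ define
$$\psi_\lambda(L):=\log\det L+\lambda(\rk\Lambda-\rk L),\qquad H_\lambda(\Lambda):=\min_{L\subset\Lambda}\psi_\lambda(L).$$
By (L2),
\begin{equation}\label{eq:sub}
\psi_\lambda(L+N)+\psi_\lambda(L\cap N)\le\psi_\lambda(L)+\psi_\lambda(N).
\end{equation}
Minimizers are primitive, and by \eqref{eq:sub} a sum of minimizers is a minimizer. So there is a largest minimizer, which contains all the others.

\begin{lemma}\label{lem:mass}
There is an absolute constant $C_0$ such that, for every lattice $\Lambda$ of rank $k$ and all $s,\lambda>0$,
$$\rho_s(\Lambda)\le s^k\exp\big(C_0ke^{2\lambda}s^{-2}-H_\lambda(\Lambda)\big).$$
\end{lemma}

\begin{proof}
If $\Gamma$ is stable of rank $j$, then (L1) and (L4) give, for $\sigma>0$,
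$$\sigma^j=\int_{\R^j/\Gamma}\rho_\sigma(\Gamma+y)\,dy\ge e^{-C_0j/\sigma^2}\rho_\sigma(\Gamma).$$
Take the chain in (L3), and put $k_i=\rk\Gamma_i$ and $b_i=\min(a_i,e^\lambda)$. Then
$$\rho_s(\Lambda)\le\prod_i\rho_{s/b_i}(\Gamma_i)\le s^k\exp\Big(C_0ke^{2\lambda}s^{-2}-\sum_ik_i\log b_i\Big).$$
The last sum equals $\psi_\lambda(\Lambda_j)$, where $j$ is the number of $i$ with $a_i\le e^\lambda$.
\end{proof}

\subsection{Multiples of a fixed polynomial, and the proof of (i)}
Write $|u|$ for the Euclidean norm of the coefficient vector of a polynomial $u$. The subscript in $\Z[X]_{<k}$ restricts the degree.

\begin{lemma}\label{lem:GS}
Let $g\in\R[X]$ have degree $d$, and let $u\in\R[X]$ be monic of degree $i$. Then $|gu|\ge M(g)$. If $(X-1)^r$ divides $g$ with $r\ge1$, then
$$|gu|^2\ge M(g)^2\Big(1+\frac r{d+i}\Big)^r.$$
\end{lemma}

\begin{proof}
In $gu$, replace each factor $X-z$ with $|z|>1$ by $\bar zX-1$. This keeps the modulus on the unit circle, and hence the norm. The new polynomial is real and has degree $j=d+i$, and its leading coefficient has modulus $M(gu)\ge M(g)$. This proves the first claim, and reduces the second to the case $g=(X-1)^r$ with the same $j$.

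The Gram determinant of the polynomials $(X-1)^rX^l$, $0\le l<k$, is the Toeplitz determinant with symbol $|1-z|^{2r}$. It equals $\prod_{l<k}l!\,(l+2r)!/((l+r)!)^2$; see \cite{BW}. Taking the ratio of consecutive determinants, the least squared norm of a monic multiple of $(X-1)^r$ of degree $j$ is
$$\frac{(j-r)!\,(j+r)!}{(j!)^2}=\prod_{l=1}^r\Big(1+\frac r{j-r+l}\Big)\ge\Big(1+\frac rj\Big)^r.\qedhere$$
\end{proof}

The Gram--Schmidt vectors of $g,Xg,X^2g,\dots$ have the form $gu$ with $u$ monic, so the lemma bounds their lengths from below.

\begin{proof}[Proof of Theorem \ref{thm:ball}(i)]
Let $\pi s^2=\kappa_0$ and $L=\{u\in\Z[X]_{<n+1}:u(x)=0\}$. Use Lemma \ref{lem:fourier} and \eqref{eq:dg}, and let $\delta\to0$. This gives
$$Q(P_n(x),0)\ll\rho_s(L)/\rho_s(\Z)^{n+1}.$$
Either $L=\{0\}$, or $L=g\Z[X]_{<k}$ with $k\le n$, where $g$ is the minimal polynomial of $x$ and $\log M(g)\ge\mu:=\mu_n^\R$. In both cases Lemma \ref{lem:GS} and (L1) give $\rho_s(L)\le\rho_s(e^\mu\Z)^{n+1}$. The function $t\mapsto\log\rho_s(e^t\Z)$ has a continuous negative derivative on $[0,1]$. Hence $\rho_s(e^\mu\Z)\le e^{-c\mu}\rho_s(\Z)$, and (i) follows.
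\end{proof}

\subsection{Proof of (ii) for $x\le1-Kh/n$}
Here $K$ is a large constant. In this range a lacunary subsequence suffices, as in \cite{DNV}. Let $\zeta_j$ take each of the values $\pm1$ with probability $\eta/2$ and the value $0$ otherwise, where $\eta=\kappa_0/(4\pi^2)$. Its characteristic function is at least $1-\kappa_0\|\theta\|^2/2\ge e^{-\kappa_0\|\theta\|^2}$.

Let $p$ be the least positive integer with $x^p\le1/3$. Then $x^p\ge x/3$ and $p\le3/(1-x)$. With $J=\lfloor Kh/3\rfloor$ we have $pJ\le n$. The sum $\sum_{j=0}^J\zeta_jx^{pj}$ exceeds $x^{pJ}/2$ in absolute value unless all $\zeta_j$ vanish. By Lemma \ref{lem:fourier},
$$Q\big(P_n(x),\tfrac12a_0(x/3)^J\big)\ll(1-\eta)^{J+1}\le e^{-h},$$
once we fix $K=3/\eta$. The radius is at least $W_h(x)^C$ for large $C$, as required.

\subsection{The lattices attached to a point near $1$}
Fix $1/2\le x<1$ and $\delta>0$. For a finite set $T$ of nonnegative integers, let $\Lambda_T$ be the lattice of integer polynomials supported on $T$, with the squared norm
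$$|u|^2+u(x)^2/\delta^2 .$$
Write $H_\lambda(T)=H_\lambda(\Lambda_T)$ and $[j]=\{0,\dots,j-1\}$. This norm dominates the standard one, so every sublattice of $\Lambda_T$ has determinant at least $1$.

\begin{lemma}[No dense sublattice]\label{lem:dense}
There is an absolute constant $C_1$ with the following property. Let $m$ be an integer, let $1\le t\le m\mu_m/8$, and let
$$\delta=e^{-C_1t}(1-x)^{r_0},\qquad r_0=2\sqrt{t/\log(m/4t)}.$$
Then $H_1([j])\ge t$ for some $j\le m$.
\end{lemma}

\begin{proof}
Suppose not. Let $L_j$ be the largest minimizer of $\psi_1$ in $\Lambda_{[j]}$. Then for all $j\le m$,
\begin{equation}\label{eq:small}
j-\rk L_j<t,\qquad\det L_j<e^t .
\end{equation}

{\bf Step 1: $L_j+XL_j\subset L_{j+1}$.} Let $\iota:\Lambda_{[j]}\to\Lambda_{[j+1]}$ be the inclusion or multiplication by $X$. It is injective and does not increase norms. Put $N=\iota L_j$ and $N_0=L_j\cap\iota^{-1}L_{j+1}$. The map $\iota$ does not increase distances to corresponding subspaces, so $\det N/\det(\iota N_0)\le\det L_j/\det N_0$. By \eqref{eq:sub},
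$$\psi_1(L_{j+1}+N)-\psi_1(L_{j+1})\le\psi_1(N)-\psi_1(\iota N_0)\le\psi_1(L_j)-\psi_1(N_0)\le0 .$$
Thus $L_{j+1}+N$ is a minimizer, and $N\subset L_{j+1}$.

{\bf Step 2: some $L_j$ consists of the multiples of one polynomial.} We have $1\le t<m/11$. By \eqref{eq:small}, the integers $j-\rk L_j$ cannot decrease strictly throughout $m/2\le j\le m$. Pick $j$ with $m/2\le j<m$ and $\rk L_{j+1}\le\rk L_j+1$. Let $V$ be the rational span of $L_j$. Its dimension $k$ exceeds $m/4$, and $\dim(V+XV)\le k+1$ by Step 1.

Any subspace $V\subset\Q[X]$ with $\dim V=k\ge1$ and $\dim(V+XV)\le k+1$ has the form $g\Q[X]_{<k}$. This is clear for $k=1$. For $k\ge2$, the space $V'=\{u\in V:Xu\in V\}$ has dimension at least $k-1$ and omits the elements of $V$ of top degree, so its dimension is $k-1$. Since $V'+XV'\subset V$, induction gives $V'=g\Q[X]_{<k-1}$, and then $V=g\Q[X]_{<k}$.

As $L_j$ is primitive, Gauss's lemma gives $L_j=g\Z[X]_{<k}$ for a primitive $g\in\Z[X]$. Its degree satisfies $d\le j-k<t$.

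{\bf Step 3: the polynomial $g$ cannot exist.} Let $\Delta\ge1$ be the Gram determinant of $g,\dots,X^{k-1}g$ in the standard norm. Our quadratic form is a rank one perturbation of the standard one, so
$$(\det L_j)^2=\Delta\Big(1+\sup_{0\ne u\in V}\frac{u(x)^2}{\delta^2|u|^2}\Big).$$
With \eqref{eq:small} this gives
\begin{equation}\label{eq:g}
\log\Delta<2t,\qquad|g(x)|\le e^t\delta|g| .
\end{equation}
Lemma \ref{lem:GS} gives $\log\Delta\ge2k\log M(g)$. So $\log M(g)<4t/m<\mu_m$, which forces $M(g)=1$. Let $r$ be the multiplicity of $1$ as a root of $g$. If $r\ge1$, the same lemma gives
$$2t>\sum_{i<k}r\log\Big(1+\frac r{d+i}\Big)\ge\frac{r^2}2\log\Big(1+\frac kd\Big)\ge\frac{r^2}2\log\frac m{4t}.$$
Hence $r\le r_0$ in all cases.

By Kronecker's theorem, $\pm g$ is the product of a power of $X$, of $(X-1)^r$, and of cyclotomic polynomials $\Phi_l$ with $l\ge2$. By M\"obius inversion, $\Phi_l(x)$ is a product of factors $(1+x+\dots+x^{b-1})^{\pm1}$ over distinct divisors $b$ of $l$. So $\Phi_l(x)\ge l^{-\tau(l)}\ge e^{-O(\deg\Phi_l)}$, where $\tau$ is the divisor function. Since $x\ge1/2$, we conclude that
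$$|g(x)|\ge e^{-O(t)}(1-x)^{r_0}$$
with an absolute constant. Also $|g|\le2^dM(g)\le2^t$. For large $C_1$ this contradicts \eqref{eq:g}.
\end{proof}

The error in Lemma \ref{lem:mass} is proportional to the rank, which may be much larger than $t$. To avoid a loss, we pass to a small set of exponents.

\begin{lemma}[Sparsification]\label{lem:sparse}
Let $\lambda=\frac14\log(m/h)$, and assume $1\le\lambda\le h$. If $H_1([j])\ge8h$ for some $j\le m$, then there is $T\subset[m]$ with $|T|\le3h$ and $H_\lambda(T)\ge h$.
\end{lemma}

\begin{proof}
Suppose there is no such set. Start with $T=\emptyset$, and keep adding elements of $[j]$ as long as one can be found that raises $H_\lambda$ by at least $1/2$. By induction, $|T|/2\le H_\lambda(T)<h$ at every stage. At the end,
\begin{equation}\label{eq:greedy}
H_\lambda(T\cup\{i\})<H_\lambda(T)+\tfrac12\qquad\text{for all }i\in[j]\setminus T .
\end{equation}
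Below, $\psi$ is computed in $\Lambda_T$. Let $L$ minimize $\psi_{\lambda+1}$, and put $r=|T|-\rk L$. Since $H_{\lambda+1}(T)\le(1+1/\lambda)H_\lambda(T)$,
\begin{equation}\label{eq:r}
r\le h/\lambda,\qquad\log\det L+r\le2h .
\end{equation}

Fix $i\in[j]\setminus T$. Let $N'\subset\Lambda_{T\cup\{i\}}$ attain $H_\lambda(T\cup\{i\})$, and let $N=N'\cap\Lambda_T$. If $N'=N$, then $H_\lambda(T\cup\{i\})=\psi_\lambda(N)+\lambda$, which contradicts \eqref{eq:greedy}. So $N'=N\oplus\Z u_i$, where the coefficient of $X^i$ in $u_i$ is a positive integer, and
$$H_\lambda(T\cup\{i\})=\psi_\lambda(N)+\log\dist(u_i,\spn N).$$
The distance is at least that coefficient. By \eqref{eq:greedy}, we have $\psi_\lambda(N)<H_\lambda(T)+\frac12$ and $\dist(u_i,\spn N)^2<e$. In particular the coefficient is $1$.

Next, the minimality of $L$ and \eqref{eq:sub} give
$$\rk(N+L)-\rk L\le\psi_\lambda(N+L)-\psi_\lambda(L)\le\psi_\lambda(N)-\psi_\lambda(N\cap L)<\tfrac12 .$$
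Thus $\spn N\subset\spn L$, and $\dist(u_i,\spn L)^2<3$.

Embed $\Lambda_{[j]}$ isometrically in $\R^{[j]}\oplus\R$ by $u\mapsto(u,u(x)/\delta)$. The component of $u_i$ orthogonal to $L$ is $\mathbf e_i+w_i$, where $\mathbf e_i$ is the $i$th coordinate vector and $|w_i|^2<2$. All the $w_i$ lie in the orthogonal complement of $L$ in $\R^T\oplus\R$, which has dimension $r+1$. Their Gram matrix $S$ therefore has rank at most $r+1$ and trace at most $2m$.

The lattice $L^*=L+\sum_i\Z u_i$ has rank $j-r$. By the inequality of arithmetic and geometric means,
$$(\det L^*)^2=(\det L)^2\det(\mathrm{Id}+S)\le(\det L)^2\Big(1+\frac{2m}{r+1}\Big)^{r+1}.$$
The last factor increases with $r$, and $r+1\le2h/\lambda$. Using \eqref{eq:r},
$$H_1([j])\le\log\det L^*+r\le2h+\frac h\lambda\log\Big(1+\frac{m\lambda}h\Big)\le2h+\frac h\lambda\big(\log(1+\lambda)+4\lambda\big)\le7h .$$
This is a contradiction.
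\end{proof}

\subsection{Proof of (ii) for $x>1-Kh/n$}
Let $m=\lfloor n/2\rfloor$ and $\lambda=\frac14\log(m/h)$. If $c$ is small, then $m/h$ is large, $x\ge1/2$, $x^m\ge e^{-Kh}$, $1\le\lambda\le h$ and $8h\le m\mu_m/8$. Take $\delta$ from Lemma \ref{lem:dense} with $t=8h$. Lemma \ref{lem:sparse} then provides $T\subset[m]$ with $|T|\le3h$ and $H_\lambda(T)\ge h$.

The $m$ translates $T+j$, $j\in[m]$, lie in $[n+1]$ and cover each index at most $3h$ times. Define $s$ by $\pi s^2=\kappa_0m/(3h)$, and let $\zeta_i$ be independent discrete Gaussians with parameter $s$. For $\delta'\le\delta x^m$, H\"older's inequality and Lemma \ref{lem:fourier}(b) give
$$\CI\big((x^i)_{i\le n};\kappa_0,\delta'\big)\le\prod_{j\in[m]}\CI\big((x^{i+j})_{i\in T};\pi s^2,\delta'\big)^{1/m}\le3\,\P\Big(\Big|\sum_{i\in T}\zeta_ix^i\Big|\le\delta\Big).$$
By \eqref{eq:dg} and Lemma \ref{lem:mass}, the last probability is at most
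$$e^{\pi/s^2}s^{-|T|}\rho_s(\Lambda_T)\ll\exp\big(3C_0he^{2\lambda}s^{-2}-h\big)\le e^{-h/2},$$
because $e^{2\lambda}s^{-2}\ll\sqrt{h/m}$ is small. Lemma \ref{lem:fourier}(a) now yields $Q(P_n(x),a_0\delta x^m)\ll e^{-h/2}$. Finally $r_0\ll\sqrt{h/\log(n/h)}$, so $a_0\delta x^m\ge W_h(x)^C$ for large $C$. This completes the proof of Theorem \ref{thm:ball}. \qed

\section{Applications: proofs of Theorems \ref{thm:int} and \ref{thm:double}}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:int}}
Let $|\xi|\le N$. We may assume that $n$ is large and $\ep$ is small. The reversed polynomial $P^*(y)=y^nP_n(1/y)$ has the law of $P_n$, and it has a double root at $\pm1$ exactly when $P_n$ does. If $P_n(x)=0$ and $|x|\ge1$, then $|(P^*)'(1/x)|\le|P_n'(x)|$. So it suffices to bound by $O(\ep^c+e^{-cn\mu_n})$ the probability of the following event: $P_n$ has no double root at $\pm1$, but has a root $x$ with $0<|x|\le1$ and $|P_n'(x)|\le\ep$.

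On this event,
\begin{equation}\label{eq:range}
\frac1{N+1}\le|x|\le1-\frac1{2Nn^3}.
\end{equation}
The lower bound follows by considering the lowest nonzero coefficient. If the upper bound failed, the integers $P_n(\pm1)$ and $P_n'(\pm1)$ at the nearby endpoint would both be less than $1$ in absolute value, since $|P_n'|,|P_n''|\le Nn^3$ on $[-1,1]$.

By Theorem \ref{thm:main} and \eqref{eq:bulk}, there is a constant $B$ such that, for $\log n\le\ell\le cn\mu_n$,
\begin{equation}\label{eq:B}
\P\big(\exists x\text{ satisfying \eqref{eq:range}}:\ |P_n(x)|+|P_n'(x)|\le e^{-B\ell}\big)\le e^{-\ell}.
\end{equation}

{\bf Case 1: $\ep\le n^{-B}$.} Apply \eqref{eq:B} with $\ell=\min(B^{-1}\log(1/\ep),cn\mu_n)$. This is at least $\log n$ by \eqref{eq:dob}.

{\bf Case 2: $\ep>n^{-B}$.} Let $m=\lfloor(3\ep)^{-1/B}\rfloor\le n$. For $|x|\le1-m^{-1/2}$, both $P_n-P_m$ and its derivative are $O(m^2e^{-\sqrt m})$, and hence at most $\ep$ in absolute value. A root as above in this range gives $|P_m(x)|+|P_m'(x)|\le3\ep\le m^{-B}$. By \eqref{eq:B} in degree $m$ with $\ell=\log m$, this has probability at most $1/m$.

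Cover $[1-m^{-1/2},1]$ by the intervals $[1-2/L,1-1/L]$ with $L=2^k\sqrt m\le n$, $k\ge0$, and by $[1-2/n,1]$, for which we put $L=n$. Fix one of these intervals. The polynomials $P^{\rm ev}$ and $-P^{\rm odd}$ are $O(L)$ on the complex disc with the same center and twice the radius. So their Taylor polynomials $F,G$ of degree $O(\log L)$ at the center approximate them, together with their derivatives, to within $1/100$ on the interval.

On the interval we have $x^i\gg1$ for $i\le L$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet} therefore gives $Q(P^{\rm ev}(x),2),Q(P^{\rm odd}(x),2)\ll L^{-1/2}$. By Theorem \ref{thm:tan} applied to $F$ and $G$, the interval contains a root with $|P_n'|\le\ep$ with probability $O(L^{-1/10}\log L)$. The sum over $L$ is $O(m^{-1/30})=O(\ep^c)$. Negative $x$ are handled in the same way. \qed

\begin{remark}[Continuous laws]\label{rem:II}
Let the $\xi_i$ be independent, with $Q(\xi_i,\delta)\ll\delta^\beta$ for some $0<\beta\le1$ and with $\E|\xi_i|\ll1$, uniformly in $i$. This includes type II. For small $\ep$, apply Theorem \ref{thm:tan} to $P^{\rm ev}/w$ and $-P^{\rm odd}/w$ with $w(x)=8\sqrt\ep\,x$ and $q\ll\ep^{\beta/2}$. It shows that a root with $\sqrt\ep\le|x|\le1$ and $|P_n'(x)|\le\ep$ occurs with probability $O(n\ep^{\beta/10})$. A root with $|x|<\sqrt\ep$ forces $|\xi_0|\le\sum_{i\ge1}|\xi_i|\ep^{i/2}$, which has probability $O(\ep^{\beta/4})$. After reversing the polynomial, we get the bound $O(n\ep^{\beta/10})$ on all of $\R$.
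\end{remark}

\subsection{Proof of Theorem \ref{thm:double}}
{\bf Upper bound.} By Theorem \ref{thm:ball}(i) at the point $x^2$, there is $q\ll e^{-cn\mu_n^\R}$ such that $Q(P^{\rm ev}(x),0)<q$ and $Q(P^{\rm odd}(x),0)<q$ whenever $0<|x|<1$.

Let $I$ be a compact interval in $(0,1)$ or $(-1,0)$. For some $\delta>0$ we have $Q(P^{\rm ev}(x),\delta)\le q$ for all $x\in I$. Otherwise there would be $x_k\to x\in I$, $\delta_k\to0$ and $a_k$ with $\P(|P^{\rm ev}(x_k)-a_k|\le\delta_k)>q$. By tightness we could assume $a_k\to a$, and Fatou's lemma would give $\P(P^{\rm ev}(x)=a)\ge q$, which is impossible. The same holds for $P^{\rm odd}$.

Apply Theorem \ref{thm:tan} to $P^{\rm ev}/\delta$ and $-P^{\rm odd}/\delta$. The probability of a double root in $I$ is $O(nq)$, uniformly in $I$. Exhausting the two open intervals and reversing the polynomial gives $\P(\CD_n)\ll nq$. By \eqref{eq:dob}, the factor $n$ can be absorbed by decreasing $c$.

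{\bf Lower bound.} For lazy $\xi$ we can write $P_n=R_1-R_2$, where $R_1,R_2$ are independent polynomials with iid uniform coefficients in $\{0,1\}$. Let $\alpha\ne0,\pm1$ be a real algebraic number with $M(\alpha)<2$. Such numbers exist, so they suffice to compute $\mu_\infty^\R$, and they are algebraic integers.

The numbers $R_1(\alpha)$ and $R_1'(\alpha)$ lie in $\Z[\alpha]$. Under each embedding $\sigma$ their moduli are at most $(n+1)^2\max(1,|\sigma\alpha|)^n$. Since $\Z[\alpha]$ is a lattice in the Minkowski embedding, the pair $(R_1(\alpha),R_1'(\alpha))$ takes at most $n^{O_\alpha(1)}M(\alpha)^{2n}$ values. Two independent copies of a variable with $V$ values agree with probability at least $1/V$. Hence
$$\P(\CD_n)\ge n^{-O_\alpha(1)}M(\alpha)^{-2n}.$$
Let $n\to\infty$ and then optimize over $\alpha$. \qed

\appendix

\section{Sharpness of the weight in Theorem \ref{thm:main}}\label{app}

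Let $\xi$ be lazy, and write $P_n=R_1-R_2$ as above.

{\bf The bulk.} The pair $(R_1(\frac12),R_1'(\frac12))$ lies in a fixed bounded set. Cutting this set into squares of side $\ep/2$ shows that $\P(|P_n(\frac12)|+|P_n'(\frac12)|\le\ep)\gg\ep^2$ for $0<\ep\le1$. So a lower bound that holds with probability $1-e^{-\ell}$ must be exponentially small in $\ell$ at $x=\frac12$.

{\bf The origin.} With probability $2^{-\lfloor\ell\rfloor}>e^{-\ell}$, the first $\lfloor\ell\rfloor$ coefficients vanish. So the exponent of $|x|$ must be at least $\lfloor\ell\rfloor-1$.

{\bf The edge.} The integer $R_1^{(j)}(1)/j!$ takes at most $(n+2)^{j+1}$ values. Hence $(X-1)^k$ divides $P_n$ with probability at least $(n+2)^{-k^2}$. So the exponent of $1-|x|$ must be at least $\sqrt{\ell/\log(n+2)}-2$. For $C\log n\le\ell\le n^{1-\gamma}$ this has the same order as the exponent in Theorem \ref{thm:main}.

\end{document}
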